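\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{An exact logarithmic criterion for the hypoellipticity of $L_1+g(x)L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the hypoellipticity of $L=L_1(x)+g(x)L_2(y)$. Here $L_1$ and $L_2$ are second order operators with nonnegative characteristic forms, $L_1$ is nowhere totally degenerate, $L_2$ is symmetric, and $g\ge0$ is any smooth weight. The operator $L$ is hypoelliptic if and only if the model $L_1-g\pd_z^2$ is hypoelliptic and $L_2$ gains a certain function of the logarithm of a derivative. This function is determined by $L_1$ and $g$. The condition on the model can be dropped if $L_1$ satisfies H\"ormander's or Morimoto's condition. This turns a necessary condition of Akhunov and Korobenko into an equivalence, and removes their assumption that spectral profiles exist. For elliptic and parabolic $L_1$ we compute the critical power of the logarithm from the zeros of $g$.
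\end{abstract}
\maketitle

\section{Introduction}
This paper determines when an operator of the form
\begin{equation}\label{L}
L=L_1(x)+g(x)L_2(y)
\end{equation}
is hypoelliptic. H\"ormander's bracket condition \cite{Hor,OR} applies when the degeneracy has finite order. Fedi\u{\i} \cite{Fe} showed that $-\pd_{y_1}^2-a(y_1)\pd_{y_2}^2$ is hypoelliptic however fast $a\ge0$ vanishes at an isolated zero. Kusuoka and Stroock \cite{KS} found that the rate of vanishing does matter once $-\pd_x^2$ is added. Morimoto \cite{Mo} explained this through the case $p=1$ of the following estimate, where $\jap\xi=(e^2+|\xi|^2)^{1/2}$.

\begin{defn}
An operator $T$ satisfies the superlogarithmic estimate of order $p$ in an open set if, for every compact subset $K$ and every $\eps>0$,
\begin{equation}\label{SL}
\norm{(\log\jap\xi)^p\hat u}^2\le\eps\re(Tu,u)+C_{\eps,K}\norm u^2,\qquad u\in C_0^\infty(K).
\end{equation}
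\end{defn}

Throughout, $X\subset\R^n$ and $Y\subset\R^m$ are nonempty open sets, $0\le g\in C^\infty(X)$, and
\[
L_1=-\sum_{j,k=1}^n a_{jk}\pd_{x_j}\pd_{x_k}+\sum_{j=1}^n a_j\pd_{x_j}+a_0,\qquad
L_2=-\sum_{j,k=1}^m\pd_{y_j}b_{jk}\pd_{y_k}+b_0 .
\]
The coefficients are real and smooth on $X$ and $Y$ respectively. The matrices $(a_{jk})$ and $(b_{jk})$ are symmetric and nonnegative.

Sufficient conditions are known when $g$ has an isolated zero. Kohn \cite{Ko} proved that $L$ is then hypoelliptic if $L_1$ and $L_2$ are subelliptic. Akhunov, Korobenko and Rios \cite{AKR} needed only \eqref{SL} with $p=1$ for both operators. Related results for operators of diagonal type are in \cite{Ho,Ch,KoS}.

In the other direction, Morimoto \cite{Mo} showed that $p=1$ is necessary for $-\pd_x^2+L_2$. This was extended to one-dimensional elliptic $L_1$ in \cite{AK24}. The closest work to ours is that of Akhunov and Korobenko \cite{AK}. They assume that there is a \emph{spectral profile of order $p$}, that is, a family of solutions of $(L_1+\lambda g)v=0$ with $v(0,\lambda)=1$ and $|v|\le C\exp(C\lambda^{1/(2p)})$ near $0$. They prove that hypoellipticity of $L$ then forces \eqref{SL} of order $p$ for $L_2$. They construct profiles with $p=1$ for uniformly elliptic and parabolic $L_1$, and with $p=\frac12$ for $L_1=\pd_t+a_0(t)$.

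For a general weight $g$ these powers are not sufficient. We give a condition that is both necessary and sufficient. Table \ref{tab} shows what it says in four cases, for an arbitrary $L_2$.

\begin{table}[ht]
\centering
\caption{Special cases of the criterion}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
\textbf{Operator}&\textbf{Exact condition on $L_2$}\\ \hline
$-\Delta_x+gL_2$, $\{g=0\}$ totally disconnected&$p=1$\\ \hline
$-\Delta_x+x_1^{2k}L_2$, $n\ge2$&$p=k+1$\\ \hline
$\pd_t-\Delta_x+|x|^{2k}L_2$&$p=\max\{1,\frac{k+1}2\}$\\ \hline
$-\Delta_x+e^{-|x_1|^{-\alpha}}L_2$, $n\ge2$&gain of $e^{N(\log\jap\xi)^\alpha}$ for all $N$\\ \hline
\end{tabular}
\end{table}

The idea is to replace the assumed profile by a canonical one, given by the Feynman--Kac formula. As in \cite{Mo,AK24,AK}, necessity comes from substituting $L_2$ for $\lambda$ and applying the closed graph theorem. The same profile also controls arbitrary solutions of $Lu=f$, and this gives smoothness in $y$. To localize in $y$ we play a Gaussian bound against a small-time smoothing bound, an idea of Kusuoka and Stroock \cite{KS}. Smoothness in $x$ is transferred between $L$ and the model $L_1-g\pd_z^2$ by solutions of the wave equation for $L_2$. One direction of this transfer is the classical use of finite propagation speed, cf.\ \cite{CGT}.

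\subsection{Organization of the paper}
Section \ref{s:main} states the criterion and Section \ref{s:appl} its applications. Section \ref{s:decay} deduces the applications by estimating the profiles. Sections \ref{s:nec}--\ref{s:x} prove the criterion. Appendix \ref{app} collects standard facts, and Appendix \ref{opt} discusses the hypotheses. We write $\norm\cdot_k$ for the $H^k$ norm.

\section{Main criterion}\label{s:main}
We call $L$ \emph{hypoelliptic} if, for every open $\Omega\subset X\times Y$, every $u\in\mathcal D'(\Omega)$ with $Lu\in C^\infty(\Omega)$ is smooth. Statements near a point are obtained by shrinking $X$ and $Y$. The operator $L_1$ is \emph{nowhere totally degenerate} if
\begin{equation}\label{N}
\sum_{j,k=1}^n|a_{jk}(x)|+\sum_{j=1}^n|a_j(x)|>0\qquad\text{for all }x\in X.
\end{equation}
It is \emph{subelliptic} if locally in $X$ there is $\delta>0$ such that $v,L_1v\in H^s_{loc}$ implies $v\in H^{s+\delta}_{loc}$ for all $s\in\R$. This includes elliptic, parabolic and H\"ormander operators.

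Put $L_1^0=L_1-a_0$, and let $x_t$ be the diffusion with generator $-L_1^0$. It is well defined locally, because $(a_{jk})^{1/2}$ is locally Lipschitz \cite[Section 5.2]{SV}. The letter $Q$ always denotes an open ball whose concentric double satisfies $\overline{2Q}\subset X$, and $\tau$ is the exit time of $x_t$ from $2Q$. Let $A_t=\int_0^tg(x_s)\,ds$.

\begin{defn}
The {\bf profile} of $Q$ is $h_Q(x,\lambda)=\E_xe^{-\lambda A_\tau}$, $\lambda>0$. Its decay rate and the inverse of that rate are
\[
\Psi_Q(\lambda)=-\log\norm{h_Q(\cdot,\lambda)}_{L^\infty(Q)},\qquad
\Theta_Q(r)=\sup\{\lambda>0:\Psi_Q(\lambda)\le r\},
\]
where $\sup\emptyset=0$. We say that $L_2$ satisfies the {\bf profile estimate} if for every $Q$, every $N>0$ and every compact $K\subset Y$ there is $C$ such that
\begin{equation}\label{E}
\int\Theta_Q(N\log\jap\xi)\,|\hat u(\xi)|^2\,d\xi\le(L_2u,u)+C\norm u^2,\qquad u\in C_0^\infty(K).
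\end{equation}
\end{defn}

For elliptic $L_1$, the profile is the solution of $(L_1^0+\lambda g)h=0$ in $2Q$ with $h=1$ on the boundary.

\begin{thm}[Exact criterion]\label{main}
Assume \eqref{N} and $(a_{jk})\not\equiv0$. Then $L$ is hypoelliptic if and only if both of the following hold:
\begin{enumerate}
\item[(i)] the model $M=L_1-g(x)\pd_z^2$ is hypoelliptic in $X\times\R$;
\item[(ii)] $L_2$ satisfies the profile estimate.
\end{enumerate}
If $L_1$ is subelliptic, or satisfies \eqref{SL} with $p=1$, then (ii) implies (i). In that case $L$ is hypoelliptic if and only if (ii) holds.
\end{thm}

Condition (i) does not involve $L_2$. So for given $L_1$ and $g$, either no $L_2$ makes $L$ hypoelliptic, or exactly those satisfying \eqref{E} do. The next lemma relates \eqref{E} to \eqref{SL}.

\begin{lem}\label{elem}
\begin{enumerate}
\item[(a)] $\Theta_Q(cr)\ge c\,\Theta_Q(r)$ for $c\ge1$.
\item[(b)] If $\Psi_Q(\lambda)\le C\lambda^{1/(2p)}$ for one $Q$ and large $\lambda$, then \eqref{E} implies \eqref{SL} of order $p$ for $L_2$. If $\Psi_Q(\lambda)\ge c_Q\lambda^{1/(2p)}$, with $c_Q>0$, for every $Q$ and large $\lambda$, then \eqref{SL} of order $p$ implies \eqref{E}.
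\item[(c)] If $L_2$ satisfies \eqref{E}, then $\Theta_Q(N\log\jap\xi)\le|\xi|^2+C_{Q,N}$. In particular $-\pd_z^2$ satisfies \eqref{E}.
\end{enumerate}
\end{lem}
\begin{proof}
Jensen's inequality gives $h_Q(x,c\lambda)\ge h_Q(x,\lambda)^c$, hence $\Psi_Q(c\lambda)\le c\Psi_Q(\lambda)$ and (a). The hypotheses in (b) give $\Theta_Q(r)\ge(r/C)^{2p}$ and $\Theta_Q(r)\le(r/c_Q)^{2p}$ respectively, for large $r$. Since $N$ is arbitrary, (b) follows.

For (c), test \eqref{E} on $u=e^{iy\cdot\eta}\varphi(y)$ with a fixed real $\varphi\ne0$. Since $|\hat\varphi|$ is even, at least half of the mass of $|\hat u|^2$ lies in $|\xi|\ge|\eta|$. Hence $\Theta_Q(N\log\jap\eta)\le C_0|\eta|^2+C$, with $C_0\ge1$ independent of $N$. Replace $N$ by $C_0N$ and use (a).
\end{proof}

\section{Applications of the criterion}\label{s:appl}
The first application extends the necessary conditions obtained in \cite{AK} for elliptic and parabolic $L_1$ to every $L_1$ of positive order. It does not assume \eqref{N}.

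\begin{thm}\label{uncond}
Let $L$ be hypoelliptic. If $(a_{jk})\not\equiv0$, then $L_2$ satisfies \eqref{SL} with $p=1$. If $a_j\not\equiv0$ for some $j\ge1$, then $L_2$ satisfies \eqref{SL} with $p=\frac12$.
\end{thm}

By a \emph{continuum} we mean a compact connected set with more than one point. For symmetric $L_2$, the next result contains the hypoellipticity theorem of \cite{AKR}.

\begin{thm}\label{disc}
Let $L_1$ be as in Theorem \ref{main}, and suppose that it is subelliptic or satisfies \eqref{SL} with $p=1$. If $\{g=0\}$ contains no continuum, then $L$ is hypoelliptic if and only if $L_2$ satisfies \eqref{SL} with $p=1$.
\end{thm}

We treat arbitrary zero sets in two cases. In the \emph{elliptic case}, $L_1$ is elliptic and we write $x'=x$. In the \emph{parabolic case}, $n\ge2$, $x=(x',x_n)$, $X$ is a product, $g=g(x')$, and $L_1-\pd_{x_n}$ is an elliptic operator in $x'$ whose coefficients may depend on $x_n$. For integers $k\ge0$ put
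\[
Z_k=\{x':\pd^\alpha g(x')=0\text{ for all }|\alpha|<2k\},
\]
\[
\kappa=\sup\{k:Z_k\text{ contains a continuum}\},\qquad\kappa_0=\sup\{k:Z_k\ne\emptyset\}.
\]
Let $p_*=\kappa+1$ in the elliptic case, and $p_*=\max\{\kappa+1,\frac{\kappa_0+1}2\}$ in the parabolic case.

\begin{thm}\label{power}
In the elliptic and parabolic cases the following hold.
\begin{enumerate}
\item[(a)] If $p_*<\infty$ and $L_2$ satisfies \eqref{SL} of order $p_*$, then $L$ is hypoelliptic.
\item[(b)] If $L$ is hypoelliptic, then $L_2$ satisfies \eqref{SL} of every order $p<p_*$.
\item[(c)] Suppose that $p_*<\infty$ and that $Z_\kappa$ contains a rectifiable arc. The latter holds if $\kappa=0$ or $g$ is real analytic. Then $L$ is hypoelliptic if and only if $L_2$ satisfies \eqref{SL} of order $p_*$.
\end{enumerate}
\end{thm}

When $p_*=\infty$ the criterion leaves the scale of powers.

\begin{coro}\label{flat}
Let $L_1$ be elliptic, $n\ge2$, $0\in X$ and $g=e^{-|x_1|^{-\alpha}}$ with $\alpha>0$. Then $L$ is hypoelliptic if and only if, for every $N$ and every compact $K\subset Y$,
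\[
\int e^{N(\log\jap\xi)^\alpha}|\hat u|^2\,d\xi\le(L_2u,u)+C_{N,K}\norm u^2,\qquad u\in C_0^\infty(K).
\]
\end{coro}
For $L_2=-\pd_y^2$ this is the Kusuoka--Stroock condition $\alpha<1$.

\section{Decay of the profiles}\label{s:decay}
In this section we deduce the applications from Theorem \ref{main} and Proposition \ref{nec}. Of the results here, the later sections use only Lemmas \ref{barrier} and \ref{upper}.

\subsection{General $L_1$}
\begin{lem}\label{barrier}
Assume \eqref{N}, and let $x_0\in X$ and $c>0$. There is a polynomial $\omega$ with $1\le\omega\le2$ and $L_1^0\omega\ge c\omega$ in a neighborhood of $x_0$. If $\overline{2Q}$ lies in this neighborhood, then $\E_xe^{c\tau}\le2$ on $2Q$.
\end{lem}
\begin{proof}
By \eqref{N} there is a quadratic $\omega$ with $\omega(x_0)=\frac32$ and $L_1^0\omega(x_0)>2c$. The process $e^{ct}\omega(x_t)$ is a supermartingale up to time $\tau$.
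\end{proof}

\begin{lem}\label{upper}
If $(a_{jk})\not\equiv0$, then $\Psi_Q(\lambda)\le C\sqrt\lambda$ for some $Q$ and all $\lambda\ge1$. If $a_j\not\equiv0$ for some $j\ge1$, the same holds with $C\lambda$ in place of $C\sqrt\lambda$.
\end{lem}
\begin{proof}
In the first case we may assume $a_{11}>0$ on $\overline{2Q}$, and we take the barrier $w=e^{c\sqrt\lambda x_1}$ of \cite{AK}. In the second we may assume $a_1<0$ on $\overline{2Q}$, and we take $w=e^{c\lambda x_1}$. For large $c$ we have $(L_1^0+\lambda g)w\le0$. So $e^{-\lambda A_t}w(x_t)$ is a bounded submartingale up to time $\tau$, and $h_Q(x,\lambda)\ge w(x)/\sup_{2Q}w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
Shrink $X$ to a ball on which the relevant coefficient has no zeros, so that \eqref{N} holds. Then apply Proposition \ref{nec}, Lemma \ref{upper} and Lemma \ref{elem}(b).
\end{proof}

Suppose that a relatively closed set $Z$ contains no continuum. Then each of its points has arbitrarily small neighborhoods in $Z$ that are compact and relatively open. By thickening these slightly, we see that every point has arbitrarily small open neighborhoods whose boundaries miss $Z$. So if $Q$ has radius $r$, we can cover $\overline Q$ by finitely many open sets $G_i$ meeting it, and choose $\delta<r/4$, so that
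\begin{equation}\label{cover}
\operatorname{diam}G_i<r/4,\qquad\operatorname{dist}(\pd G_i,Z)>\delta>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{disc}]
Use \eqref{cover} with $Z=\{g=0\}$. By Lemma \ref{barrier} we may take the $G_i$ so small that the diffusion leaves them almost surely. A path starting in $G_i\cap Q$ hits $\pd G_i$. It must then travel a distance $\delta$ through a region where $g\ge c$ before it can leave $2Q$. By the exponential martingale inequality, the probability of doing so in time $t$ is at most $Ce^{-c/t}$. Hence $h_Q\le e^{-c\lambda t}+Ce^{-c/t}$ on $Q$. Taking $t=\lambda^{-1/2}$ gives $\Psi_Q(\lambda)\ge c\sqrt\lambda-C$. Now apply Lemmas \ref{upper} and \ref{elem}(b) and Theorem \ref{main}.
\end{proof}

\subsection{Elliptic and parabolic $L_1$}
We may change the coefficients of $L_1$ outside $\overline{2Q}$, so that they are bounded and uniformly elliptic in $x'$ on $\R^n$. As $\rho\to0$, the process $\rho^{-1}(x'_{\rho^2t}-x')$, $0\le t\le1$, converges to a nondegenerate Brownian motion, uniformly in the starting point $x\in\overline{2Q}$. Fix $c\in(0,\frac12]$. Then there is $c_1>0$ such that, for small $\rho$ and $|x^*-x'|\le\rho$, the event
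\begin{equation}\label{event}
|x'_t-x'|<2\rho\ \text{ for }t\le\rho^2,\qquad|x'_t-x^*|<c\rho\ \text{ for }\rho^2/2\le t\le\rho^2
\end{equation}
has probability at least $c_1$.

A \emph{step} of the diffusion lasts until time $\rho^2$ has passed or $x'_t$ has moved by $2\rho$, whichever comes first. Call $x'$ \emph{absorbing} if $\lambda\rho^2g\ge c$ on some ball $B(x^*,c\rho)$ with $|x^*-x'|\le\rho$. The bound on \eqref{event} and the strong Markov property give two facts.
\begin{enumerate}
\item[(S1)] $J$ consecutive steps, each starting in $\overline{2Q}$ at an absorbing point, contribute a factor at most $e^{-c_2J}$ to the expectation of $e^{-\lambda A}$. Here $e^{-c_2}=1-c_1(1-e^{-c/2})$.
\item[(S2)] Let $x^0,\dots,x^J$ be a chain in the $x'$ space that starts at the center of $Q$. Suppose that $|x^{i+1}-x^i|\le\rho/2$ and that $\lambda\rho^2g\le C$ on each $B(x^i,3\rho)$. Suppose also that $B(x^J,\rho)$ misses the projection of $2Q$, or, in the parabolic case, that $J\rho^2\ge\operatorname{diam}2Q$. Then $\Psi_Q(\lambda)\le C'J$.
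\end{enumerate}
For (S2), start at any $x\in Q$ with $|x'-x^0|<\rho/2$, and use \eqref{event} repeatedly with $c=\frac12$. With probability at least $c_1^J$ the path follows the chain until it leaves $2Q$, and then $\lambda A_\tau\le CJ$.

\begin{lem}\label{absorb}
Let $\rho=\lambda^{-1/(2k+2)}$. For every compact set disjoint from $Z_{k+1}$ there is $c>0$ such that all of its points are absorbing when $\lambda$ is large.
\end{lem}
\begin{proof}
A nonnegative function cannot vanish to odd order, so $\sum_{|\alpha|\le2k}|\pd^\alpha g|$ is bounded below on the set. Let $T$ be the Taylor polynomial of degree $2k$ of $\rho^{-2k}g(x'+\rho\,\cdot)$. Its norm is bounded below, and the remainder is $O(\rho)$ on $B(0,2)$. By compactness of the unit sphere in the space of such polynomials, $|T|\ge2c$ on a ball of radius $c$ centered in the unit ball. Since $\lambda\rho^2=\rho^{-2k}$, the lemma follows.
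\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
By Theorem \ref{main} and Lemma \ref{elem}(b), it is enough to estimate $\Psi_Q$.

\emph{Lower bound.} Let $p_*<\infty$. Apply \eqref{cover} in the $x'$ variables with $Z=Z_{\kappa+1}$, and take $\rho=\lambda^{-1/(2\kappa+2)}$. Suppose that $x'_t$ moves by $r/2$ before time $\tau$. Then it hits $\pd G_i$ and afterwards completes $\lfloor\delta/(2\rho)\rfloor$ steps from absorbing points. By (S1), these paths contribute at most $C\exp(-c\lambda^{1/(2\kappa+2)})$ to $h_Q$.

Other paths occur only in the parabolic case, and they have $\tau\ge r/2$. With $\rho=\lambda^{-1/(2\kappa_0+2)}$ all points of $\overline{2Q}$ are absorbing, and such paths complete $\lfloor r/(2\rho^2)\rfloor$ steps. They contribute at most $C\exp(-c\lambda^{1/(\kappa_0+1)})$. Hence $\Psi_Q(\lambda)\ge c\lambda^{1/(2p_*)}$ for large $\lambda$, which proves (a).

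\emph{Upper bounds.} Let $\rho=\lambda^{-1/(2k+2)}$. By Taylor's formula, $\lambda\rho^2g\le C$ on $B(x',3\rho)$ whenever
\begin{equation}\label{small}
|\pd^\alpha g(x')|\le C\rho^{2k}\qquad\text{for }|\alpha|<2k .
\end{equation}
In the parabolic case, a point of $Z_k$ gives a constant chain with $J\le C\rho^{-2}$. By (S2), the order $\frac{k+1}2$ is necessary. In either case, a rectifiable arc in $Z_k$ gives a chain with $J\le C\rho^{-1}$ for a small $Q$, so the order $k+1$ is necessary. This proves (c). Note that a real analytic set containing a continuum has a stratum of positive dimension, and so contains a smooth arc.

For (b), suppose only that $Z_k$ contains a continuum. Consider all continua $\Gamma\subset Z_k$ and all smoothly embedded open subsets $\Sigma$ of $\R^l$ with $\Gamma\subset\Sigma$. Choose a pair with $l$ minimal. If $f\in C^\infty(\Sigma)$ vanishes on $\Gamma$, then so does $df$. Indeed, $\Gamma$ has subcontinua in every neighborhood of each of its points. Near a point where $df\ne0$, one of them would lie in the manifold $\{f=0\}$ of dimension $l-1$. By induction, $f$ vanishes to infinite order on $\Gamma$.

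Apply this to $\pd^\alpha g|_\Sigma$ for $|\alpha|<2k$. For each fixed $\eps>0$ we obtain \eqref{small} at all points of $\Sigma$ within $O(\rho^\eps)$ of $\Gamma$. In the coordinates of $\Sigma$, take the closed grid cubes of side $\rho^\eps$ that meet $\Gamma$. There are $O(\rho^{-n\eps})$ of them and their union is connected. So two fixed distinct points of $\Gamma$ are joined in this union by a path of length $O(\rho^{-n\eps})$. By (S2), $\Psi_Q(\lambda)\le C_\eps\rho^{-1-n\eps}$ for a small $Q$. Thus every order $p<k+1$ is necessary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
With $\rho=2(\frac12\log\lambda)^{-1/\alpha}$ every point is absorbing, because $g\ge\lambda^{-1/2}$ for $|x_1|\ge\rho/2$. By (S1), $\Psi_Q(\lambda)\ge c_Q(\log\lambda)^{1/\alpha}$ for every $Q$ and large $\lambda$. With $3\rho=(\log\lambda)^{-1/\alpha}$, (S2) applies to a segment in $\{x_1=0\}$ and gives $\Psi_Q(\lambda)\le C(\log\lambda)^{1/\alpha}$ for one $Q$. Invert these bounds and use Theorem \ref{main}.
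\end{proof}

\section{Proof of Theorem \ref{main}: necessity of the estimate}\label{s:nec}
We first extend $L_2$ to $\R^m$. Given an open set $Y'\Subset Y$, choose smooth real $\zeta,\tilde\zeta$ with $\zeta^2+\tilde\zeta^2=1$, $\zeta\in C_0^\infty(Y)$ and $\zeta=1$ on $Y'$. Put
\begin{equation}\label{B}
B=\zeta L_2\zeta-\tilde\zeta\Delta\tilde\zeta+c_0,
\end{equation}
with $c_0\ge0$ so large that $B\ge1$. The closure of $B$ is self-adjoint (Appendix \ref{app}). Let $\Pi_\lambda$ be its spectral projection for $(-\infty,\lambda]$. On $X\times Y'$ we have
\[
L=L_1^0+\tilde a_0+gB,\qquad\tilde a_0=a_0-c_0g .
\]
Write $\beta_t=\exp(-\int_0^t\tilde a_0(x_s)\,ds)$.

\begin{prop}\label{nec}
If \eqref{N} holds and $L$ is hypoelliptic, then $L_2$ satisfies \eqref{E}.
\end{prop}
\begin{proof}
We may assume that $K$ has interior points. Take $Y'\supset K$ and a real $\chi\in C_0^\infty(Y')$ equal to $1$ near $K$. Suppose first that $\E_xe^{c\tau}\le2$ on $2Q$ for some $c>\sup_{2Q}|\tilde a_0|$.

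\emph{Low spectral frequencies.} Put $v(x,\lambda)=\E_x\beta_\tau e^{-\lambda A_\tau}$. This function is nonincreasing in $\lambda$, and $0<v\le2$. By the Cauchy--Schwarz inequality,
\[
h_Q(x,\lambda)^2\le\E_x\beta_\tau^{-1}\cdot\E_x\beta_\tau e^{-2\lambda A_\tau}\le2v(x,\lambda).
\]
By Lemma \ref{FK}, $(L_1^0+\tilde a_0+\lambda g)v=0$ in $\mathcal D'(2Q)$. For $f\in L^2(\R^m)$ let $w(x,\cdot)=v(x,B)f$. Testing against products $\phi(x)\psi(y)$, and using the spectral theorem and Fubini's theorem, we get $Lw=0$ in $2Q\times Y'$. So $w$ is smooth there.

By the closed graph theorem, $\norm{\chi v(x,B)f}_k\le C_k\norm f$ for almost every $x\in Q$. The null set can be taken independent of $f$, since $L^2$ is separable. By duality,
\[
v(x,\lambda)\norm{\Pi_\lambda\chi u}\le\norm{v(x,B)\chi u}\le C_k\norm u_{-k}.
\]
Taking the essential supremum over $Q$ gives
\begin{equation}\label{low}
\norm{\Pi_\lambda\chi u}\le2C_ke^{2\Psi_Q(\lambda)}\norm u_{-k},\qquad u\in L^2 .
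\end{equation}

\emph{High spectral frequencies.} Let $u\in C_0^\infty(K)$ and $u_j=\Delta_ju$, with $\Delta_j$ as in \eqref{A6}. Put
\[
\lambda_j=\min\{\Theta_Q(N(j+1)),e^{3(j+1)}\}.
\]
If $0<\lambda<\lambda_j$, then $\Psi_Q(\lambda)\le N(j+1)$. Since $\chi=1$ near $K$, we also have $\norm{(1-\chi)u_j}\le Ce^{-2j}\norm u$. So \eqref{low} with $k\ge2N+2$ gives $\norm{\Pi_\lambda u_j}\le Ce^{-2j}\norm u$. By the spectral theorem, $\lambda\norm{u_j}^2\le(Bu_j,u_j)+\lambda\norm{\Pi_\lambda u_j}^2$. Letting $\lambda\uparrow\lambda_j$, we obtain
\[
\lambda_j\norm{u_j}^2\le(Bu_j,u_j)+Ce^{-j}\norm u^2 .
\]
Sum over $j$ and use \eqref{A6}. This proves \eqref{E} with the weight $\min\{\Theta_Q(N\log\jap\xi),\jap\xi^3\}$. The test used for Lemma \ref{elem}(c) shows that this weight is $O(\jap\xi^2)$. It therefore equals $\Theta_Q(N\log\jap\xi)$ for large $\xi$. As $\Theta_Q$ is monotone, \eqref{E} follows.

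\emph{General balls.} By Lemma \ref{barrier} we can cover $\overline Q$ by balls $Q_1,\dots,Q_I$ of the kind just treated, with $2Q_i\subset2Q$. Then $h_Q\le h_{Q_i}$ on $Q_i$. Hence, by Lemma \ref{elem}(a),
\[
\Theta_Q(r)\le\max_i\Theta_{Q_i}(r)\le\frac1I\sum_i\Theta_{Q_i}(Ir),
\]
and \eqref{E} holds for $Q$.
\end{proof}

\section{Proof of Theorem \ref{main}: smoothness in $y$}\label{s:y}
In this section we assume \eqref{N}, and that $L_2$ satisfies both \eqref{E} and \eqref{SL} with $p=1$. Let $B$ be as in \eqref{B}. Given $Q$, put $\theta(r)=\Theta_Q(r)+r^2$. By Lemma \ref{elem}, $\theta$ is finite and $\theta(cr)\ge c\theta(r)$ for $c\ge1$. In particular $\theta(r)\le\frac12\theta(2r)$. Hence \eqref{E} and Lemma \ref{elem}(c) hold with $\theta$ in place of $\Theta_Q$.

\begin{lem}\label{bern}
For all $k\in\mathbb N$ and $\eps>0$ there is $C$ such that $\norm{\Pi_{\theta(r)}}_{L^2\to H^k}\le Ce^{\eps r}$ for $r\ge1$.
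\end{lem}
\begin{proof}
Let $w\in H^\infty$ and $\rho>1$. Split the Fourier transforms of $\zeta w$ and $\tilde\zeta w$ at $\jap\xi=\rho$. Estimate the high frequencies of the first by \eqref{E} and those of the second by Lemma \ref{elem}(c). Adding the results gives
\[
\norm w^2\le C\rho^{2k}\norm w_{-k}^2+\frac{(Bw,w)+C\norm w^2}{\theta(N\log\rho)} .
\]
Take $w=\Lambda f$, where $f\in C_0^\infty$, $\Lambda=\jap D^k(1+\delta\jap D)^{-k}$ and $0<\delta\le1$. By \eqref{A4},
\[
\norm{\Lambda f}^2\le C\rho^{2k}\norm f^2+\frac{\norm{\Lambda Bf}\norm{\Lambda f}+C\norm{\Lambda f}^2}{\theta(N\log\rho)},
\]
with $C$ independent of $\rho$ and $\delta$. Since $\Lambda$ is bounded and $C_0^\infty$ is a core, this holds for all $f$ in the domain of $B$.

Let $\lambda=\theta(r)$ and $\rho=e^{4r/N}$, so that $\theta(N\log\rho)\ge4\lambda$. Put $S=\norm{\Lambda\Pi_\lambda}<\infty$. For a unit vector $f$ in the range of $\Pi_\lambda$ we have $\norm{\Lambda Bf}\le\lambda S$. Hence
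\[
S^2\le C\rho^{2k}+\frac{\lambda+C}{4\lambda}S^2 .
\]
For large $r$ this gives $S\le Ce^{4kr/N}$. Let $\delta\to0$ and choose $N=4k/\eps$. Smaller $r$ are covered by monotonicity.
\end{proof}

By duality the same bound holds from $H^{-k}$ to $L^2$. Split the spectrum of $B$ at the points $\theta(j)$, $j\ge1$, and apply these bounds on both sides of each piece. For all $k$ and $\eps>0$ we get
\begin{equation}\label{heat}
\norm{e^{-sB}}_{H^{-k}\to H^k}\le C\Big(1+\sum_{j\ge1}e^{\eps j-s\theta(j)}\Big).
\end{equation}
Since $\theta(j)\ge j^2$ and $2\eps j-sj^2\le\eps^2/s$, the right side is at most $C'e^{\eps^2/s}$.

Let $\chi_1,\chi_2\in C_0^\infty$ have disjoint supports. For $s\le1$, interpolate between the Gaussian bound \eqref{A3} and the last bound, taken with $2k$ in place of $k$ and with $\eps$ small. For $s\ge1$ use \eqref{heat} directly. This gives
\begin{equation}\label{off}
\sup_{s\ge0}\norm{\chi_1e^{-sB}\chi_2}_{H^{-k}\to H^k}<\infty .
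\end{equation}

Call a distribution $u$ \emph{regular in $x$} if every point has a neighborhood $X_0\times Y_0$ such that $u_\varphi=\int u(\cdot,y)\varphi(y)\,dy$ is smooth in $X_0$ for all $\varphi\in C_0^\infty(Y_0)$. By the closed graph theorem, the map $\varphi\mapsto u_\varphi$ is then continuous into $C^\infty(X_0)$. So for every $l$ there is $N$ such that locally $u\in C^l_xH^{-N}_y$.

\begin{prop}\label{suff}
Under the assumptions of this section, if $u$ is regular in $x$ and $Lu$ is smooth, then $u$ is smooth.
\end{prop}
\begin{proof}
Fix a point $(x_0,y_0)$ and an integer $l\ge1$. We show that $u\in H^l$ near this point. Choose $N$ with $u\in C_x^{2l}H_y^{-N}$ near $(x_0,y_0)$, and let $k=N+l$. Take $Y'\ni y_0$ and cutoffs $\chi,\chi_1\in C_0^\infty(Y')$ with small supports, such that $\chi_1=1$ near $y_0$ and $\chi=1$ near $\supp\chi_1$. Then $w=\chi u$ satisfies
\[
Lw=f_1+f_2,\qquad f_1=\chi Lu,\quad f_2=g[L_2,\chi]u .
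\]
For $x$ near $x_0$, $f_1(x)$ is bounded in $H^k$, while $w(x)$ and $f_2(x)$ are bounded in $H^{-k}$. Moreover $f_2=\chi_2f_2$ for a cutoff $\chi_2$ whose support misses $\supp\chi_1$.

Let $c$ be large compared with $\sup|\tilde a_0|$ and $C_k\sup g$ near $x_0$, where $C_k$ is the constant in \eqref{A2}. By Lemma \ref{barrier} there is a small ball $Q$ centered at $x_0$ with $\E_xe^{c\tau}\le2$. For $\varphi\in C_0^\infty$, apply It\^o's formula to the scalar process $\beta_t\int w(x_t,y)\,(e^{-A_tB}\chi_1\varphi)(y)\,dy$. The exponential moment allows us to stop at $\tau$. We obtain, in the weak sense,
\[
\chi_1u(x)=\E_x\big[\beta_\tau\chi_1e^{-A_\tau B}w(x_\tau)\big]+\E_x\int_0^\tau\beta_t\chi_1e^{-A_tB}(f_1+f_2)(x_t)\,dt .
\]
The last term is bounded in $H^k$, by \eqref{A2} for $f_1$ and by \eqref{off} for $f_2$.

For the first term, note that $\theta(j)>\Theta_Q(j)$ implies $\Psi_Q(\theta(j))>j$. So for almost every $x\in Q$ and all $j\ge1$,
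\[
\E_x\beta_\tau e^{-\theta(j)A_\tau}\le(\E_x\beta_\tau^2)^{1/2}h_Q(x,\theta(j))^{1/2}\le\sqrt2\,e^{-j/2}.
\]
By \eqref{heat} with $\eps=\frac14$, the first term is bounded in $H^k$ too. Hence $\chi_1u\in L^\infty(Q;H^k)$.

Near $(x_0,y_0)$ we now have $u\in H_x^{2l}H_y^{-N}\cap L_x^2H_y^{N+l}$. If $\eta$ and $\xi$ are dual to $x$ and $y$, then $\jap\eta^l\le\jap\eta^{2l}\jap\xi^{-N}+\jap\xi^N$. So $u\in H^l$ near this point.
\end{proof}

\section{Proof of Theorem \ref{main}: smoothness in $x$}\label{s:x}
We say that $L$ is \emph{partially hypoelliptic} if $u$ is regular in $x$ whenever $Lu$ is smooth. The same definition applies to $M$.

\subsection{From the model to $L$}
\begin{prop}\label{MtoL}
If $M$ is hypoelliptic, then $L$ is partially hypoelliptic.
\end{prop}
\begin{proof}
Let $Lu$ be smooth in $X_0\times Y'$ and let $\varphi\in C_0^\infty(Y')$. Put $W(z,\cdot)=\cos(z\sqrt{B-c_0})\varphi$. By Appendix \ref{app}, $W$ is smooth, and for small $|z|$ it is supported in a fixed compact subset of $Y'$. There it solves $(\pd_z^2+L_2)W=0$. For such $z$ put $U(x,z)=\int u(x,y)W(z,y)\,dy$. Then $MU=\int(Lu)W\,dy$ is smooth. Hence $U$ is smooth, and so is $U(\cdot,0)=u_\varphi$.
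\end{proof}

\subsection{From $L$ to the model}
For the converse we need enough waves to recover an arbitrary test function of $z$.

\begin{lem}\label{waves}
Let $(b_{jk})\not\equiv0$ and $\delta>0$. There are a ball $V\Subset Y$, a smooth $d:V\to(-\delta,\delta)$, a function $\varphi\in C_0^\infty(V)$ and $\gamma>0$ with the following property. For every $\psi\in C_0^\infty(-\delta,\delta)$ there is $W\in C^\infty(\R\times V)$ such that
\[
(\pd_z^2+L_2)W=0,\qquad W=0\text{ for }z<-2\delta,\qquad|\pd_z^jW|\le C_je^{\gamma z}\text{ for all }j,
\]
\begin{equation}\label{recover}
\int W(z+d(y),y)\varphi(y)\,dy=\psi(z).
\end{equation}
\end{lem}
\begin{proof}
Write $b=(b_{jk})$ and fix a point where $b\ne0$. Near it the equations
\[
b\nabla d\cdot\nabla d=1,\qquad2b\nabla d\cdot\nabla f_0+\operatorname{div}(b\nabla d)f_0=0
\]
can be solved by the method of characteristics, with $d$ real, $|d|<\delta$ and $f_0>0$. There $(L_2+\mu^2)(e^{-\mu d}f_0)=e^{-\mu d}L_2f_0$ for all $\mu\in\mathbb C$. Take a cutoff $0\le\chi\le1$ supported in this region and equal to $1$ on a ball $V$. Extend $d$ and $f_0$ from a neighborhood of $\supp\chi$ to real functions in $C_0^\infty(\R^m)$. Put $B_0=-\operatorname{div}(\chi b\nabla)+\chi b_0$.

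For $\nu=\mu-1$ and $w\in C_0^\infty$, integration by parts gives
\begin{multline*}
\nu^{-1}\big(e^{\nu d}(B_0+\mu^2)e^{-\nu d}w,w\big)=\nu^{-1}((B_0+1)w,w)+\int\big(2+\nu(1-\chi)\big)|w|^2\\
+\int\chi\,b\nabla d\cdot(\bar w\nabla w-w\nabla\bar w).
\end{multline*}
The last integral is purely imaginary, and $B_0$ is bounded below. So the real part is at least $\norm w^2$ when $\re\mu\ge\gamma_0$ and $\gamma_0$ is large. For such $\mu$ the point $-\mu^2$ is outside the spectrum of $B_0$. Since $C_0^\infty$ is a core and $e^{\pm d}$ are bounded,
\[
\norm{e^{\mu d}(B_0+\mu^2)^{-1}e^{-\mu d}}\le C/|\mu|,\qquad\re\mu\ge\gamma_0 .
\]
Thus $f_\mu=f_0-e^{\mu d}(B_0+\mu^2)^{-1}e^{-\mu d}B_0f_0$ is holomorphic in $\mu$, and $\norm{f_\mu-f_0}\le C/|\mu|$. It satisfies $(L_2+\mu^2)(e^{-\mu d}f_\mu)=0$ in $V$.

Choose $\varphi\in C_0^\infty(V)$ with $\int f_0\varphi=1$. Increase $\gamma_0$ so that $c(\mu)=\int f_\mu\varphi$ satisfies $|c(\mu)|\ge\frac12$. Let $\tilde\psi(\mu)=\int e^{-\mu z}\psi\,dz$, which is $O(|\mu|^{-l}e^{\delta\re\mu})$ for every $l$. Define
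\[
W(z,\cdot)=\frac1{2\pi i}\int_{\re\mu=\gamma_0}e^{\mu(z-d)}f_\mu\,\frac{\tilde\psi(\mu)}{c(\mu)}\,d\mu .
\]
This solves the wave equation in $\R\times V$. Moving the contour to the right shows that it vanishes on $V$ for $z<-2\delta$. Laplace inversion gives \eqref{recover}.

Finally, let $\psi_1$ be the inverse Laplace transform of $\tilde\psi/c$. It vanishes for $z<-\delta$, and all its derivatives are $O(e^{\gamma_0z})$. Since $(B_0+\mu^2)^{-1}$ is the Laplace transform of $\sin(s\sqrt{B_0})/\sqrt{B_0}$,
\[
W(z,\cdot)=\psi_1(z-d)f_0-\int_0^\infty\frac{\sin(s\sqrt{B_0})}{\sqrt{B_0}}\big[\psi_1(z-s-d)B_0f_0\big]\,ds .
\]
By \eqref{A5}, $W$ is smooth. Using \eqref{A5} with one $k>m/2$, we get the stated bounds with $\gamma=\gamma_0+C_k$.
\end{proof}

\begin{lem}\label{solve}
Assume \eqref{N}, and let $x_0\in X$, $N\in\mathbb N$ and $\gamma>0$. There is a ball $X_1\ni x_0$ with the following property. For every compactly supported $G\in H^{-N}(\R^{n+1})$, the equation $MU=G$ in $X_1\times\R$ has a solution with $\cosh(\gamma z)U\in H^{-N}(\R^{n+1})$.
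\end{lem}
\begin{proof}
Multiply $M$ by a nonnegative cutoff in $x$ equal to $1$ near $x_0$. Let $P$ be the transpose of $\cosh(\gamma z)M\cosh(\gamma z)^{-1}$. It belongs to the class of Appendix \ref{app}, whose notation we use. Take $\omega$ from Lemma \ref{barrier}, and a small $X_1$ inside the neighborhood given there. On $X_1\times\R$ we have $P^t\omega=L_1^0\omega+(P^t1)\omega$. So for $w\in C_0^\infty(X_1\times\R)$,
\begin{align*}
\re(Pw,\omega w)&=\int\omega\sum p_{ij}\pd_iw\,\pd_j\bar w+\frac12\int(P^t\omega+p_0\omega)|w|^2\\
&\ge q(w)+(c/2-C)\norm w^2,
\end{align*}
with $C$ independent of $c$. Apply this to $\pd^\alpha w$ for $|\alpha|\le N$, sum, and absorb the commutators by \eqref{A1}. For large $c$ we get $\norm w_N\le C\norm{Pw}_N$. By the Hahn--Banach theorem there is $U'\in H^{-N}$ with $P^tU'=\cosh(\gamma z)G$ in $X_1\times\R$. Take $U=U'/\cosh(\gamma z)$.
\end{proof}

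\begin{prop}\label{LtoM}
If \eqref{N} holds and $L$ is hypoelliptic, then $M$ is partially hypoelliptic.
\end{prop}
\begin{proof}
By Proposition \ref{nec} and Lemmas \ref{upper} and \ref{elem}(b), $L_2$ satisfies \eqref{SL} with $p=\frac12$. In particular $(b_{jk})\not\equiv0$.

After a translation in $z$ and a cutoff, we may suppose that $U\in H^{1-N}$ has compact support and that $MU$ is smooth in $X_0\times(-6\delta,6\delta)$, where $x_0\in X_0$. Take $V,d,\varphi,\gamma$ from Lemma \ref{waves}. Take $X_1\subset X_0$ from Lemma \ref{solve}, applied with $\gamma+1$.

Suppose that $\cosh((\gamma+1)z)U_1\in H^{-N}$, and that $MU_1=F$ in $X_1\times(-4\delta,\infty)$, where $F$ is smooth and vanishes for large $z$. We claim that $\int U_1\psi\,dz$ is smooth in $X_1$ for every $\psi\in C_0^\infty(-\delta,\delta)$. Take $W$ from Lemma \ref{waves} and put
\[
u_\sigma(x,y)=\int U_1(x,z)W(z+\sigma,y)\,dz,\qquad|\sigma|\le\delta .
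\]
This is a bounded continuous function of $(\sigma,y)$ with values in $H^{-N}(\R^n)$. Since $W(z+\sigma,y)=0$ for $z<-3\delta$, we have
\[
Lu_\sigma=\int F(x,z)W(z+\sigma,y)\,dz\qquad\text{in }X_1\times V .
\]
The right side depends continuously on $\sigma$ in $C^\infty(X_1\times V)$. By hypoellipticity and the closed graph theorem, so does $u_\sigma$. By \eqref{recover}, $\int U_1\psi\,dz=\int u_{d(y)}(\cdot,y)\varphi(y)\,dy$, and the claim follows.

Now take $\chi\in C_0^\infty(-6\delta,6\delta)$ equal to $1$ on $[-5\delta,5\delta]$. Write $M(\chi U)=\chi MU+G_++G_-$, where $G_\pm\in H^{-N}$ are supported in $\pm z\ge5\delta$. Solve $MU_+=G_+$ by Lemma \ref{solve}. The claim applies to $\chi U-U_+$, with $F=\chi MU$. It also applies to $U_+(x,-z)$, with $F=0$. Hence $\int U\psi\,dz$ is smooth in $X_1$ for all $\psi\in C_0^\infty(-\delta,\delta)$.
\end{proof}

\subsection{When the model condition is automatic}
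\begin{prop}\label{auto}
If $L_1$ is subelliptic, or satisfies \eqref{SL} with $p=1$, then $M$ is partially hypoelliptic.
\end{prop}
\begin{proof}
Let $MU$ be smooth near $(x_0,0)$, and put $U_\psi=\int U\psi\,dz$. Locally all $U_\psi$ lie in a single space $H^{-N}$. Moreover $L_1U_\psi-gU_{\psi''}$ is smooth. If $L_1$ is subelliptic and all $U_\psi$ lie in $H^s_{loc}$, then they all lie in $H^{s+\delta}_{loc}$. So they are smooth.

Suppose instead that $L_1$ satisfies \eqref{SL} with $p=1$. Take $\zeta(x),\tilde\zeta(x)$ as in \eqref{B}, with $\zeta=1$ near $x_0$. Put $P=\zeta M\zeta-\tilde\zeta\Delta_x\tilde\zeta$ and $\Lambda=\jap{D_{x,z}}/\jap{D_z}$. Then $0\le\log\Lambda\le\log\jap{D_x}$. Write $w=\zeta(\zeta w)+\tilde\zeta(\tilde\zeta w)$ and apply \eqref{SL} to $\zeta w$. For every $\eps>0$ this gives
\[
\norm{(\log\Lambda)w}^2\le\eps\re(Pw,w)+C_\eps\norm w^2,\qquad w\in H^\infty(\R^{n+1}).
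\]
Since $\jap{D_z}$ commutes with $P$, \eqref{A4} applies to powers of $\Lambda$. Let $f\in H^\infty$ and $0\le t\le s\le1$, and put $w(t)=\Lambda^{2k(2t/s-1)}e^{-tP}f$. Then
\begin{align*}
\frac12\frac d{dt}\norm w^2&\le\frac{4k}s\norm{(\log\Lambda)w}\norm w-\frac1\eps\norm{(\log\Lambda)w}^2+C\norm w^2\\
&\le\Big(\frac{4k^2\eps}{s^2}+C\Big)\norm w^2 .
\end{align*}
Hence $\norm{\Lambda^{2k}e^{-sP}\Lambda^{2k}}\le C_{k,\eps}e^{4k^2\eps/s}$. The symbol of $\Lambda$ is a temperate weight, so cutoffs are bounded on the spaces $\Lambda^\sigma L^2$. Interpolating with \eqref{A3}, we find that $\Lambda^k\chi_1e^{-sP}\chi_2\Lambda^k$ is bounded uniformly for $s\le1$ when the cutoffs have disjoint supports.

For $\psi$ supported near $0$, let $U_1(x,z)=\int U(x,z+z')\psi(z')\,dz'$. Near $(x_0,0)$, $MU_1$ is smooth and $U_1$ is smooth in $z$ with values in $H_x^{-N}$. Fix cutoffs $\chi_1,\chi$ supported there, with $\chi_1=1$ near $(x_0,0)$ and $\chi=1$ near $\supp\chi_1$. For $k>N$, both $\chi U_1$ and $[M,\chi]U_1$ lie in $\Lambda^kL^2$. Duhamel's formula
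\[
\chi U_1=e^{-P}\chi U_1+\int_0^1e^{-sP}\big(\chi MU_1+[M,\chi]U_1\big)\,ds
\]
then gives $\Lambda^k\chi_1U_1\in L^2$ for all $k$. This controls the frequencies where $\jap{D_z}\le\jap{D_{x,z}}^{1/2}$, and smoothness in $z$ controls the others. So $\chi_1U_1$ is smooth. Hence $U_\psi=U_1(\cdot,0)$ is smooth in a neighborhood of $x_0$ independent of $\psi$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Condition (ii) has two consequences. By Lemmas \ref{upper} and \ref{elem}(b), $L_2$ satisfies \eqref{SL} with $p=1$. By Lemma \ref{elem}(c), $-\pd_z^2$ satisfies \eqref{E}. So under (ii), Proposition \ref{suff} applies to both $L$ and $M$, and each of them is hypoelliptic as soon as it is partially hypoelliptic.

If $L$ is hypoelliptic, then (ii) follows from Proposition \ref{nec}, and then (i) from Proposition \ref{LtoM}. If (i) and (ii) hold, then $L$ is hypoelliptic by Proposition \ref{MtoL}. The last assertion follows from Proposition \ref{auto}.
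\end{proof}

\appendix
\section{Standard estimates}\label{app}
Let $P=-\sum p_{ij}\pd_i\pd_j+\sum p_i\pd_i+p_0$ act on a Euclidean space. Assume that the coefficients are real and bounded with all derivatives, and that $(p_{ij})\ge0$. Put $q(w)=\int\sum p_{ij}\pd_iw\,\pd_j\bar w$, so that $\re(Pw,w)\ge q(w)-C\norm w^2$. Ole\u{\i}nik's inequality \cite{OR}, \cite[Section 3.2]{SV} states that
\[
\Big|\sum_{i,j}(\pd_lp_{ij})\pd_i\pd_jw\Big|^2\le C\sum_{i,j,r}p_{ij}\,\pd_i\pd_rw\,\pd_j\pd_r\bar w .
\]
By the Leibniz rule it gives
\begin{equation}\label{A1}
\sum_{|\alpha|\le k}\norm{[\pd^\alpha,P]w}^2\le C_k\Big(\sum_{|\alpha|\le k}q(\pd^\alpha w)+\norm w_k^2\Big).
\end{equation}
Consequently the energy estimates for $\pd_s+P-\delta\Delta$ are uniform as $\delta\downarrow0$. In the limit, using duality for negative indices, we obtain a semigroup with
\begin{equation}\label{A2}
\norm{e^{-sP}}_{H^k\to H^k}\le C_ke^{C_ks},\qquad k\in\mathbb Z .
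\end{equation}
For real $\phi\in C_0^\infty$ we have $\re(e^{r\phi}Pe^{-r\phi}w,w)\ge-C(1+r^2)\norm w^2$. Taking $r$ to be a small multiple of $1/s$ gives the Davies--Gaffney bound for cutoffs with disjoint supports:
\begin{equation}\label{A3}
\norm{\chi_1e^{-sP}\chi_2}_{L^2\to L^2}\le Ce^{-c/s},\qquad0<s\le1 .
\end{equation}
Let $\Lambda=\jap D^\sigma(1+\delta\jap D)^{-\sigma}$, with $\sigma$ in a bounded set and $0\le\delta\le1$. By the symbolic calculus, $\Lambda P\Lambda^{-1}-P$ has order one and a purely imaginary principal symbol, with uniform bounds. Hence, uniformly in $\sigma$ and $\delta$,
\begin{equation}\label{A4}
\re(Pw,w)\le\re(\Lambda P\Lambda^{-1}w,w)+C\norm w^2 .
\end{equation}

Now let $P$ be symmetric. The semigroup is self-adjoint and preserves $H^\infty$, so $H^\infty$ and $C_0^\infty$ are cores for its generator. The equation $\pd_z^2W+PW=0$ has finite propagation speed, by the local energy inequality. Apply \eqref{A1} to the energy $\sum_{|\alpha|\le k}(\norm{\pd_z\pd^\alpha W}^2+q(\pd^\alpha W)+\norm{\pd^\alpha W}^2)$, again with $-\delta\Delta$ added. As in \cite{Ol}, this gives
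\begin{equation}\label{A5}
\norm{\cos(z\sqrt P)f}_k+\Big\lVert\frac{\sin(z\sqrt P)}{\sqrt P}f\Big\rVert_k\le C_ke^{C_k|z|}\norm f_{k+1},\qquad k\ge0 .
\end{equation}
Choose a real $\phi\in C_0^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\phi(t-j)^2=1$, and put $\Delta_j=\phi(\log\jap D-j)$ for $j\ge1$. The IMS formula reads $\sum\Delta_jP\Delta_j=P-\frac12\sum[\Delta_j,[\Delta_j,P]]$. The last sum has order zero, because $(\Delta_j)$ has an $\ell^2$-valued symbol of order zero. So
\begin{equation}\label{A6}
\sum_j(P\Delta_ju,\Delta_ju)\le(Pu,u)+C\norm u^2 .
\end{equation}

\begin{lem}\label{FK}
Let $V\in C^\infty(X)$ be real. Suppose that $\tau<\infty$ almost surely and that $v(x)=\E_x\exp(-\int_0^\tau V(x_s)\,ds)$ is bounded on $2Q$. Then $(L_1^0+V)v=0$ in $\mathcal D'(2Q)$.
\end{lem}
\begin{proof}
Cut off the coefficients of $P=L_1^0+V$ outside $\overline{2Q}$, and put $v=1$ outside $2Q$. Let $T_s$ and $T_s'$ be the Feynman--Kac semigroups of $P$ and $P^t$. They are transposes of each other. This is classical for $P-\delta\Delta$, and it persists as $\delta\to0$ because the solutions of the stochastic equations converge.

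By the Markov property, $|T_sv-v|\le C\,\mathbb P_x(\tau\le s)=o(s)$, uniformly on compact subsets of $2Q$. Let $\phi\in C_0^\infty(2Q)$. By It\^o's formula, $(T_s'\phi-\phi)/s\to-P^t\phi$ pointwise and boundedly, with supports in a fixed compact set. Hence $\int vP^t\phi=0$.
\end{proof}

\section{Optimality and scope}\label{opt}
Let $F_\alpha=-\pd_{y_1}^2-e^{-|y_1|^{-\alpha}}\pd_{y_2}^2$. We use the following known facts, which are reviewed in \cite[Section 1 and Appendix B]{AK}. The operators $F_\alpha$ and $F_\alpha-\pd_{y_3}^2$ satisfy \eqref{SL} of order $p$ exactly when $\alpha p<1$. The first is always hypoelliptic, and the second is hypoelliptic exactly when $\alpha<1$.

\subsection{Spectral profiles}
Under \eqref{N}, Proposition \ref{nec} contains the criterion of \cite{AK} for operators hypoelliptic in an open set. Let $L$ be hypoelliptic and let $v$ be a spectral profile of order $p$. Then $v(\cdot,\lambda)$ is smooth, by Proposition \ref{LtoM} applied to $ve^{iz\sqrt\lambda}$. For a small $Q$ centered at $0$, It\^o's formula and the Cauchy--Schwarz inequality give $|v|\le(2h_Q)^{1/2}\sup_{2Q}|v|$. Hence $\Psi_Q(\lambda)\le C\lambda^{1/(2p)}$, and Lemma \ref{elem}(b) applies.

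\subsection{The hypotheses of Theorem \ref{main}}
Condition (i) cannot be replaced by the hypoellipticity of $L_1$. Take $L_1=F_1$ in the $x$ variables, $g=1$ and $L_2=-\pd_y^2$. The proof of Theorem \ref{disc} shows that (ii) holds. But $L$ is not hypoelliptic.

The assumption $(a_{jk})\not\equiv0$ cannot be dropped. For $L_1=\pd_t$ and $g=1$, the model is the heat operator and \eqref{E} is \eqref{SL} with $p=\frac12$. The operator $L_2=F_1-\pd_{y_3}^2$ satisfies this estimate. It is not hypoelliptic, so neither is $\pd_t+L_2$.

We do not obtain a sufficient condition near points where $L_1$ is totally degenerate. Theorem \ref{uncond} does allow such points.

\subsection{The endpoint in Theorem \ref{power}}
The rectifiable arc in part (c) is needed. Let $L_1$ be elliptic and $\kappa<\infty$, and suppose that $Z_\kappa$ contains no such arc. Then $\kappa\ge1$. An example is $g=x_3^{2\kappa}+g_0(x_1,x_2)$, where $g_0\ge0$ vanishes exactly on a Koch curve and is flat there.

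Use the notation of the lower bound in the proof of Theorem \ref{power}, and fix $T>0$. By the Arzel\`a--Ascoli theorem there is $\delta'\in(0,\delta)$ such that no curve in $\overline{2Q}$ of length at most $2T$ and diameter at least $\delta/2$ stays within $2\delta'$ of $Z_\kappa$. Apply this to the polygon through the endpoints of the steps. After hitting $\pd G_i$ and before moving by $\delta$, a path either completes $\lfloor T/\rho\rfloor$ steps or reaches distance $\delta'$ from $Z_\kappa$.

Paths of the first kind contribute at most $Ce^{-c_2T/\rho}$ to $h_Q$, with $c_2$ independent of $T$. Paths of the second kind contribute at most $C\exp(-c_T\lambda^{1/(2\kappa)})$, by (S1) and Lemma \ref{absorb} with $k=\kappa-1$. Hence $\Psi_Q(\lambda)/\lambda^{1/(2p_*)}\to\infty$, that is, $\Theta_Q(r)=o(r^{2p_*})$.

So $L$ is hypoelliptic as soon as $L_2$ satisfies the inequality \eqref{SL} of order $p_*$ for a single $\eps$. This is true of $L_2=F_{1/p_*}$, by the Poincar\'e inequality in $y_1$ on the interval $|y_1|\le2(\log\jap{\xi_2})^{-p_*}$. That operator does not satisfy it for every $\eps$.

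\end{document}
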